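\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\avv}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\title{The dimension spectrum of the lattice remainder for diagonal ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hausdorff dimension of the set of diagonal ellipsoids in
$\R^d$, $d\ge4$, whose lattice remainder has a prescribed exponent $\theta$ in
mean square. On the whole range $\frac{d-1}2<\theta<d-2$ it equals
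$1+d(d-2-\theta)/\min(\theta,d-\theta)$. This solves the mean square form of
Jarn\'ik's dimension problem for diagonal forms. The spectrum has a corner at
$\theta=d/2$, below which it is governed by the dual ellipsoid. For the
pointwise remainder we obtain the same lower bound, with equality when
$\theta>\frac d2+3$.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{105mm}
{\small {\bf Key Words:} Lattice points; Ellipsoids; Theta functions; Large
values; Hausdorff dimension.}\\
{\small {\bf AMS Classification:} 11P21, 11K55, 11J83, 11L15.}
\end{minipage}
\end{center}

\section{Introduction}

This paper is concerned with the lattice remainder
\begin{equation}
P_\alpha(X)=\#\{n\in\Z^d:\alpha_1n_1^2+\dots+\alpha_dn_d^2\le X\}
-\frac{\pi^{d/2}X^{d/2}}{\Gamma(\frac d2+1)\sqrt{\alpha_1\cdots\alpha_d}},
\end{equation}
where $\alpha\in(0,\infty)^d$ and $d\ge4$. Its growth is measured by the
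pointwise and mean square exponents
\begin{align*}
f(\alpha)&=\inf\{\theta>0:\ P_\alpha(R^2)=O(R^\theta)\},\\
\mu(\alpha)&=\inf\Big\{\theta>0:\
R^{-2}\int_0^{R^2}P_\alpha(X)^2\,dX=O(R^{2\theta})\Big\}.
\end{align*}

By classical work of Landau, Walfisz and Jarn\'ik,
$\frac{d-1}2\le\mu\le f\le d-2$, and rational forms have exponent $d-2$; see
the survey \cite{IKKN}. Jarn\'ik proved in \cite{J28} that $f(\alpha)\le d/2$
for almost every $\alpha$, and in \cite{J31a} that $\mu(\alpha)=\frac{d-1}2$
for almost every $\alpha$. For arbitrary ellipsoids, the bound $O(R^{d-2})$ is
due to Bentkus and G\"otze \cite{BG} for $d\ge9$ and to G\"otze \cite{G} for
$d\ge5$. Averages over families of ellipsoids were studied by Hofmann, Iosevich
and Weidinger \cite{HIW}, Holmin \cite{Ho} and Kelmer \cite{K}.

It is natural to ask how large the set of forms with a given intermediate
exponent is. Jarn\'ik answered this in 1934 \cite{J34} for the forms
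$Q_1+\alpha_2Q_2+\dots+\alpha_\sigma Q_\sigma$, where each $Q_j$ is a sum of
\emph{at least four} squares. For $d-2\sigma<\theta<d-2$, the coefficients
with $f=\theta$ then form a set of dimension $\sigma(d-2-\theta)/(d-\theta)$.
Later, Divi\v s \cite{D} expressed $f$ through the simultaneous approximation
exponent of the coefficients, again for large blocks. The family of all
diagonal forms, in which every block is a single square, lies outside these
results, and we know of no earlier determination of its dimension spectrum for
either exponent.

Our main result gives the complete answer in mean square. Put
\begin{equation}
D(\theta)=1+\frac{d\,(d-2-\theta)}{\min(\theta,\,d-\theta)}.
\end{equation}

\begin{thm}\label{main}
Let $d\ge4$ and $\frac{d-1}2<\theta<d-2$. Then
\[
\dim_H\{\alpha:\mu(\alpha)=\theta\}
=\dim_H\{\alpha:\mu(\alpha)\ge\theta\}=D(\theta).
\]
\end{thm}

For the proof we write the remainder in terms of a product of $d$ theta
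functions with a common time variable, and study the set of $\alpha$ for which
a time average of this product is large. A first moment estimate gives only
almost everywhere statements. We prove a stronger tail bound,
Proposition~\ref{tail}, by sorting the factors according to size and
subtracting their means. Pairs of times whose ratio is close to a rational of
small height are treated by a planar lattice point count. For the other pairs,
two of the centred factors supply cancellation through an operator norm
estimate. The lower bounds come from well approximable vectors.

\begin{remark}
Setting $\sigma=d$ in Jarn\'ik's formula, and adding $1$ for scaling, gives
$D(\theta)$ for $\theta\ge d/2$. For $\theta<d/2$ it gives too small a value.
In that range the dimension is attained by forms for which the \emph{dual}
vector $\alpha^*=(1/\alpha_1,\dots,1/\alpha_d)$ is well approximable. See
Section~\ref{lower}.
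\end{remark}

Next, we turn to the pointwise exponent.

\begin{thm}\label{point}
Let $d\ge4$ and $\frac{d-1}2<\theta<d-2$. Then
$\dim_H\{\alpha:f(\alpha)\ge\theta\}\ge D(\theta)$. If also
$\theta>\frac d2+3$, then
\[
\dim_H\{\alpha:f(\alpha)=\theta\}=\dim_H\{\alpha:f(\alpha)\ge\theta\}=D(\theta).
\]
\end{thm}

\begin{remark}
We do not prove the pointwise upper bound for $\theta\le\frac d2+3$. On the
whole range it would imply the conjecture that $f(\alpha)=\frac{d-1}2$ almost
everywhere.
\end{remark}

\subsection{Application: the exceptional set in the mean value theorem}
Taking a countable union over $\theta\downarrow\frac{d-1}2$ in
Theorem~\ref{main}, we find the exact dimension of the null set excluded in
\cite{J31a}.

\begin{cor}
For $d\ge4$,
\[
\dim_H\Big\{\alpha:\mu(\alpha)>\frac{d-1}2\Big\}=d-1-\frac2{d-1}.
\]
\end{cor}

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$.
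Dyadic numbers are $1,2,4,\dots$. For the upper bounds it suffices to take
$\alpha\in I^d$, where $I=[1/L,L]$ and $L\ge2$ is fixed. The map
$\alpha\mapsto\alpha^*$ is a bi-Lipschitz bijection of this cube. The symbols
$\PP$ and $\E$ refer to normalized Lebesgue measure on $I$ or $I^d$.
Constants in $\lesssim$ and $\sim$ may depend on $d$, $L$, the fixed
exponents, and an arbitrarily small $\eps>0$, which may change from line to
line. Given $M,T\ge1$, we always put
\[
K=TM^2,\qquad \langle u\rangle=\frac1T\int_T^{2T}u(t)\,dt,
\]
and $\avv{\cdot}$ is the corresponding average over $(t,t')\in[T,2T]^2$.

Sections~\ref{up1} and~\ref{up2} contain the upper bounds for $\mu$ and $f$.
Section~\ref{lower} contains the lower bounds and concludes both proofs.

\section{Upper bound in Theorem \ref{main}}\label{up1}

\subsection{Preliminaries}
Let $\Gamma$ be a planar lattice of covolume $\Delta$ whose shortest nonzero
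vector has sup norm $h$. For $0<U\le W$,
\begin{equation}\label{count}
\#\big((\Gamma\setminus0)\cap([-U,U]\times[-W,W])\big)
\lesssim \frac Wh+\frac{UW}\Delta .
\end{equation}
The first term applies when the points lie on one line through the origin, and
the second when they span the plane.

Let $\vartheta(z)=\sum_{n\in\Z}e^{-\pi n^2z}$ for $\operatorname{Re}z>0$, so that
$\vartheta(z+2i)=\vartheta(z)=z^{-1/2}\vartheta(1/z)$. For $1\le A\le M$ define
\[
g_M(x)=\max_{q\ge1}\ \min\Big(\frac Mq,\frac1{M\|qx\|}\Big),\qquad
E_A=\{g_M\ge A\}=\bigcup_{q\le M/A}\Big\{\|qx\|\le\frac1{MA}\Big\}.
\]
The function $g_M$ is even and $1$-periodic, and $1\le g_M\le M$ by Dirichlet's
theorem. The definition also gives
\begin{gather}
|E_A\cap[0,1]|\le2A^{-2},\label{level}\\
g_M(x)\le(1+C)g_M(x')\quad\text{if }|x-x'|\le CM^{-2}.\label{stable}
\end{gather}
The first lemma is classical.

\begin{lemma}\label{theta}
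If $y\sim M^{-2}$, then $|\vartheta(y+ix)|^2\lesssim Mg_M(x)$. Moreover,
\[
g_M(x)\sim G_M(x):=\frac1M\sum_{q,k\in\Z}e^{-\pi(q^2+k^2)/M^2}e(qkx).
\]
\end{lemma}

\begin{proof}
Choose coprime $a,q$ with $1\le q\le M$ and $|qx/2-a|\le1/M$, and put
$w=y+i(x-2a/q)$. Poisson summation gives
\[
\vartheta(y+ix)=q^{-1}w^{-1/2}\sum_{m\in\Z}\gamma_me^{-\pi m^2/(q^2w)},
\]
with Gauss sums $|\gamma_m|\le\sqrt{2q}$. Since
$\operatorname{Re}(1/(q^2w))\gtrsim1$, we obtain
\[
|\vartheta(y+ix)|^2\lesssim(q|w|)^{-1}\lesssim(qM^{-2}+\|qx\|)^{-1}\le Mg_M(x).
\]

By Poisson summation in $k$, $G_M(x)$ is the sum of $e^{-\pi|v|^2}$ over the
unimodular lattice $\{(q/M,M(qx-a)):q,a\in\Z\}$. Its shortest vector has sup
norm $1/g_M(x)$. The multiples of this vector give $G_M\gtrsim g_M$, and
\eqref{count} gives $G_M\lesssim g_M$.
\end{proof}

Put $\Theta_\alpha(z)=\prod_j\vartheta(\alpha_jz)$ and
$c_\alpha=(\alpha_1\cdots\alpha_d)^{-1/2}$. Termwise integration and the
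functional equation of $\vartheta$ give
\begin{equation}\label{laplace}
\begin{split}
\Psi_\alpha(z)&:=\pi z\int_0^\infty P_\alpha(X)e^{-\pi zX}\,dX\\
&\phantom{:}=\Theta_\alpha(z)-c_\alpha z^{-d/2}
=c_\alpha z^{-d/2}\big(\Theta_{\alpha^*}(1/z)-1\big).
\end{split}
\end{equation}

\begin{lemma}\label{psi}
Let $N\ge1$ and $z=N^{-2}+it$.
\begin{enumerate}
\item If $t\ge1$, then $|\Psi_\alpha(z)|^2\lesssim N^d\prod_jg_N(\alpha_jt)$.
\item If $1/t\in[T,2T]$ and $1\le T\le N$, then
$|\Psi_\alpha(z)|^2\lesssim N^d\prod_jg_{N/T}(\alpha_j^*/t)$.
\item If $0\le t\le1/(2N)$, then $|\Psi_\alpha(z)/z|\lesssim N^{d/2+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{theta}. In (2) put $M=N/T$. Then $|z|\sim1/T$
and
\begin{equation}\label{invert}
\operatorname{Re}\frac1z\sim M^{-2},\qquad
\operatorname{Im}\frac1z=-\frac1t+O(T^3N^{-4})=-\frac1t+O(M^{-2}).
\end{equation}
Apply Lemma~\ref{theta} and \eqref{stable} to the last expression in
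\eqref{laplace}. In (3) we have $\operatorname{Re}(1/z)=(N|z|)^{-2}\gtrsim1$, so
$|\Psi_\alpha(z)/z|\lesssim|z|^{-d/2-1}\exp(-c(N|z|)^{-2})\lesssim N^{d/2+1}$.
\end{proof}

We are thus led to the averages
\[
S_\alpha(M,T)=\av{\prod_{j=1}^dg_M(\alpha_jt)},\qquad
S'_\alpha(M,T)=\av{\prod_{j=1}^dg_M(\alpha_jt)^{1/2}}.
\]
The next lemma converts tail bounds for them into dimension bounds.

\begin{lemma}\label{cover}
Let $0<c\le d$, and let $(M_i,T_i,V_i)$ be a sequence with $K_i=T_iM_i^2$.
Suppose that for every $\eps>0$,
\[
\sum_iK_i^{-\eps}<\infty,\qquad
\PP\big(S_\alpha(M_i,T_i)\ge V_i\big)\lesssim K_i^{-c+\eps}.
\]
Then, outside a set of dimension at most $d-c$, we have
$S_\alpha(M_i,T_i)\lesssim_\alpha V_i$ for all $i$. The same holds for $S'$.
\end{lemma}

\begin{proof}
Partition $I^d$ into cubes of side comparable to, and at most, $1/K_i$. By
\eqref{stable}, $S_\alpha(M_i,T_i)$ varies by a factor at most $3^d$ on each
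cube. Hence $O(K_i^{d-c+\eps})$ cubes cover the set
$\{S_\alpha(M_i,T_i)\ge3^dV_i\}$. The upper limit of these sets has
$\mathcal H^s$ measure zero for every $s>d-c$.
\end{proof}

To measure the dependence between two times $t,t'\in[T,2T]$, put
\[
H=H(t,t')=\min_{m\ge1}\ \max\big(m,\ K\|mt'/t\|\big).
\]
Dirichlet's theorem gives $1\le H\le\sqrt K$. A union bound over $m\le h$ gives,
for each fixed $t$, the first of the following estimates, and dyadic summation
gives the second:
\begin{equation}\label{height}
\frac1T\big|\{t'\in[T,2T]:H\le h\}\big|\lesssim\frac{h^2}K,
\qquad \avv{H^{-2}}\lesssim K^{-1+\eps}.
\end{equation}

\begin{lemma}\label{pair}
For $1\le A\le M$, $t,t'\in[T,2T]$ and $\beta$ uniform in $I$,
\[
\PP(\beta t\in E_A,\ \beta t'\in E_A)\lesssim\frac{K^\eps}{A^2\min(A^2,H)}.
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is large. The event is covered by intersections of
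intervals
\[
|\beta t-a/q|\le(qMA)^{-1},\qquad|\beta t'-a'/q'|\le(q'MA)^{-1},
\]
where $q,q'\le M/A$. Since $TM$ is large, only $a/q\sim a'/q'\sim T$ occur. Fix
dyadic ranges $q\sim Q$, $q'\sim Q'$, and let $Q_+=\max(Q,Q')$. Each
intersection has length $O(1/(Q_+MAT))$. If it is nonempty, the positive
integers $m=aq'$ and $m'=a'q$ satisfy
\[
m,m'\lesssim U:=TQQ',\qquad K|mt'/t-m'|\lesssim W:=TMQ_+/A.
\]
Here $U\lesssim W$ and $U\lesssim KA^{-2}$. The lattice of vectors
$(m,K(mt'/t-m'))$ has covolume $K$ and minimum $H$. By the divisor bound, each
pair $(m,m')$ arises from $O(K^\eps)$ quadruples $(a,q,a',q')$. So by
\eqref{count} the total length is
\[
\lesssim\frac{K^\eps}{Q_+MAT}\Big(\frac WH+\frac{UW}K\Big)
\lesssim\frac{K^\eps}{A^2}\Big(\frac1H+\frac1{A^2}\Big).
\]
It remains to sum over $Q$ and $Q'$.
\end{proof}

\begin{lemma}\label{op}
Let $\varphi\in L^2(\R/\Z)$ have mean zero. The operator
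$\mathcal Tv(t)=\E_\beta\, v(\beta)\varphi(\beta t)$ from $L^2(I,\PP)$ to
$L^2([T,2T],dt/T)$ satisfies
\[
\|\mathcal T\|_{HS}\lesssim\|\varphi\|_2,\qquad
\|\mathcal T\|\lesssim T^{-1/2}\|\varphi\|_2.
\]
\end{lemma}

\begin{proof}
The first bound follows from periodicity, and allows us to assume that
$\varphi$ is a trigonometric polynomial. Extend $v$ by zero. By
Cauchy--Schwarz,
$|\mathcal Tv(t)|^2\lesssim\|\varphi\|_2^2\sum_{k\ne0}|\hat v(kt)|^2$, and
\[
\int_T^{2T}\sum_{k\ne0}|\hat v(kt)|^2\,dt
=\int_\R|\hat v(\xi)|^2\sum_{|\xi|/(2T)\le k\le|\xi|/T}\frac1k\,d\xi
\lesssim\|v\|_2^2.\qedhere
\]
\end{proof}

\subsection{Large values of the averaged product}

\begin{prop}\label{tail}
For every $\eps>0$ and $V\ge K^\eps M$,
\[
\PP\big(S_\alpha(M,T)\ge V\big)\lesssim K^{-1+\eps}V^{-2}.
\]
\end{prop}

\begin{proof}
We may assume that $K$ is large, since $S_\alpha\le M^d$. For dyadic
$A_1,\dots,A_d\le M$ write
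\begin{equation}\label{centre}
1_{E_{A_j}}=m_j+\varphi_j,\qquad m_j=|E_{A_j}\cap[0,1]|\le2A_j^{-2}.
\end{equation}
Insert $g_M\le2\sum_AA1_{E_A}$ into $S_\alpha$ and expand the product. As
$A_jm_j\le2$, we see that $S_\alpha$ is at most a constant times a sum of
$O(\log^dK)$ terms $|Z|$, where
\[
Z=\av{\prod_{j\in J}A_j\varphi_j(\alpha_jt)},\qquad J\subset\{1,\dots,d\}.
\]
If $S_\alpha\ge V$, then $|Z|\gtrsim V/\log^dK$ for one of them, with $J$
nonempty. Put $\Pi=\prod_{j\in J}A_j$ and $A_*=\max_{j\in J}A_j$. Since
$|\varphi_j|\le1$ and
$\langle|\varphi_j(\alpha_jt)|\rangle\lesssim A_j^{-2}$, we always have
$|Z|\lesssim\Pi A_*^{-2}$. Hence we need only consider terms with
\begin{equation}\label{big}
\Pi\ge2MA_*^2,
\end{equation}
and in particular $|J|\ge3$. By Chebyshev's inequality it suffices to prove
$\E Z^2\lesssim K^{-1+\eps}$ for these terms.

The coordinates of $\alpha$ are independent, so
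\[
\E Z^2=\avv{\textstyle\prod_{j\in J}c_j},\qquad
c_j(t,t')=A_j^2\,\E_\beta\,\varphi_j(\beta t)\varphi_j(\beta t').
\]
We have two estimates:
\begin{equation}\label{cj}
|c_j|\lesssim\frac{K^\eps}{\min(A_j^2,H)},\qquad \avv{c_j^2}\lesssim\frac1T.
\end{equation}
The first follows from Lemma~\ref{pair} and \eqref{level}. For the second,
$c_j$ is the kernel of $\mathcal T\mathcal T^*$, where $\mathcal T$ is the
operator of Lemma~\ref{op} for $A_j\varphi_j$, and
$\|\mathcal T\mathcal T^*\|_{HS}\le\|\mathcal T\|\,\|\mathcal T\|_{HS}$.

\emph{The region $H\ge A_*^2$.} Choose two indices $i,k\in J$. By \eqref{big},
the product of the remaining $A_j$ is at least $M$. This region therefore
contributes
\[
\lesssim K^\eps M^{-2}\avv{|c_ic_k|}\lesssim K^\eps M^{-2}T^{-1}=K^{-1+\eps}.
\]

\emph{The region $H<A_*^2$.} Here $\prod_{j\in J}\min(A_j^2,H)\ge H^2$. This is
clear if two indices have $A_j^2>H$. If only one does, the product equals
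$H(\Pi/A_*)^2$, which is at least $HA_*^2$ by \eqref{big}. By \eqref{cj} and
\eqref{height}, this region also contributes $O(K^{-1+\eps})$.
\end{proof}

For large $T$ we improve the resulting bound by positivity, using the majorant
argument of Wiener and Montgomery; see \cite[Chapter 7]{M}.

\begin{prop}\label{generic}
Let $\frac d{d-1}<\kappa<\frac d2$. There is a set $\mathcal E_\kappa\subset I^d$
with $\dim_H\mathcal E_\kappa\le d+1-2\kappa$ such that, for
$\alpha\notin\mathcal E_\kappa$, all $\eps>0$ and all dyadic $M,T$,
\begin{equation}\label{genbound}
S_\alpha(M,T)\lesssim_\alpha K^\eps\big(M+\min(K,M^{d/\kappa})^{\kappa-1}\big).
\end{equation}
\end{prop}

\begin{proof}
For each integer $n\ge1$, apply Proposition~\ref{tail} and Lemma~\ref{cover}
with $V=K^{1/n}(M+K^{\kappa-1})$ and $c=2\kappa-1$. Let $\mathcal E_\kappa$ be
the union of the exceptional sets. Outside it,
\begin{equation}\label{first}
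S_\alpha(M,T)\lesssim_\alpha K^\eps(M+K^{\kappa-1}).
\end{equation}
This is \eqref{genbound} when $T\le T_0:=M^{d/\kappa-2}$. Note that $T_0\ge1$.

Suppose that $T>T_0$. The function $F(t)=\prod_jG_M(\alpha_jt)$ is positive and
even, and is an absolutely convergent sum of exponentials with nonnegative
coefficients. The function $w(t)=(1-|t|/T_0)_+$ has nonnegative Fourier
transform. Hence $\int w(t-t_1)F(t)\,dt\le\int wF$ for every $t_1$. Covering
$[T,2T]$ by intervals of length $T_0$, we obtain
\[
S_\alpha(M,T)\lesssim\frac1{T_0}\int_0^{T_0}F(t)\,dt.
\]
By H\"older's inequality and \eqref{level}, $\int_0^1F\lesssim M^{d-2}$. On
$[1,T_0]$ we use \eqref{first} dyadically. Since
$M^{d-2}/T_0=(M^{d/\kappa})^{\kappa-1}$, this proves \eqref{genbound}.
\end{proof}

\subsection{Proof of the upper bound}
Fix $\frac{d-1}2<\theta<d-2$ and define $\kappa$ by $d+1-2\kappa=D(\theta)$.
Thus
\[
\kappa=\frac d{d-\theta}\ge2\quad\text{if }\theta\ge\frac d2,\qquad
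\kappa=d-\frac{d(d-2)}{2\theta}<2\quad\text{if }\theta<\frac d2,
\]
and in both cases $\frac d{d-1}<\kappa<\frac d2$. Suppose that
$\alpha,\alpha^*\notin\mathcal E_\kappa$, and let $N$ be dyadic.

We apply Plancherel's theorem to \eqref{laplace} and use Lemma~\ref{psi},
substituting $t\mapsto1/t$ in the range (2). With $z=N^{-2}+it$ and $T$ dyadic,
\begin{align*}
N^{-2}\int_0^{N^2}P_\alpha^2
&\lesssim N^{-2}\int_0^\infty\Big|\frac{\Psi_\alpha(z)}z\Big|^2dt\\
&\lesssim N^{d-1}+N^d\sum_{T\ge1}\frac{S_\alpha(N,T)}{TN^2}
+N^d\sum_{T\le N}\frac{S_{\alpha^*}(N/T,T)}{N^2/T}.
\end{align*}
In the first sum $M=N$ and $K\ge N^2$. In the second $M=N/T$ and $K=NM$. In
both the denominator is $K$, and $M/K\le1/N$. By \eqref{genbound}, each summand
is
\[
\lesssim_\alpha K^\eps\Big(\frac MK+B\Big),\qquad
B:=\frac{\min(K,M^{d/\kappa})^{\kappa-1}}K.
\]
The terms with $K>N^{10d}$ contribute $O(1)$ to the mean square, and
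$O(\log 2N)$ terms remain. We claim that $B\le N^{2\theta-d}$.

{\bf Case 1, $\theta\ge d/2$.} Since $\kappa\ge2$ and $M\le N$,
\[
B\le\min(K,M^{d/\kappa})^{\kappa-2}\le N^{d-2d/\kappa}=N^{2\theta-d}.
\]

{\bf Case 2, $\theta<d/2$.} Put $K_1=N^{d/(d-\kappa)}\le N^2$, so that
$K_1^{\kappa-2}=N^{2\theta-d}$. If $K\ge K_1$, then
$B\le K^{\kappa-2}\le K_1^{\kappa-2}$. If $K<K_1$, we are in the second sum, so
$M=K/N$ and $B\le(K/N)^{d-d/\kappa}/K$. This expression increases with $K$,
because $d-d/\kappa>1$, and it equals $K_1^{\kappa-2}$ at $K=K_1$.

The claim follows, and so $\mu(\alpha)\le\theta$. Letting $L\to\infty$, we
conclude that
\begin{equation}\label{upmu}
\dim_H\{\mu>\theta\}\le D(\theta),\qquad \tfrac{d-1}2<\theta<d-2.
\end{equation}

\section{Upper bound in Theorem \ref{point}}\label{up2}

The pointwise remainder is controlled by $S'$, for which we need a second tail
bound.

\begin{prop}\label{tail2}
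There is a constant $C=C(d)$ such that, for $V\ge\max(M^3,4^d)$,
\[
\PP\big(S'_\alpha(M,T)\ge CV\log^d(2M)\big)\lesssim K^{-3+\eps}V^{-4}.
\]
\end{prop}

\begin{proof}
For dyadic $A_1,\dots,A_d\le M$ put $\Lambda=(A_1\cdots A_d)^{1/2}$ and
\[
F_j=\{t\in[T,2T]:\alpha_it\in E_{A_i}\text{ for all }i\le j\},\qquad
\delta_j=|F_j|/T,\qquad 0\le j\le d.
\]
Then $S'_\alpha\lesssim\sum_{A_1,\dots,A_d}\Lambda\delta_d$. It suffices to fix
the $A_j$, put $\delta=V/\Lambda$, and show that
\begin{equation}\label{goal}
\PP(\delta_d\ge\delta)\lesssim K^{-3+\eps}V^{-4}.
\end{equation}
We may assume $\delta\le1$, so that $\Lambda\ge V\ge M^3$ and $M>1$. Write
$n=K\delta$.

{\bf Case 1, $n\le M^4$.} Let $h=c\sqrt n$, with $c>0$ small. If
$\delta_d\ge\delta$, then \eqref{height} gives
\[
\avv{1_{F_d}(t)1_{F_d}(t')1_{H>h}}\ge\delta^2/2.
\]
We claim that for $H>h$,
\begin{equation}\label{prod}
\prod_{j=1}^d\min(A_j^2,H)\gtrsim H^2n^2.
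\end{equation}
If $H=M^{2\gamma}$ with $0\le\gamma\le1$, then $\min(A_j^2,H)\ge A_j^{2\gamma}$,
so the product is at least $\Lambda^{4\gamma}\ge H^6\gtrsim H^2n^2$. If
$H>M^2$, then $K\ge H^2>M^4$, and the product equals
\[
\Lambda^4=K^4V^4n^{-4}\ge KM^{24}n^{-4}\ge H^2n^2.
\]
This proves \eqref{prod}. By Markov's inequality, Lemma~\ref{pair} and
\eqref{height},
\[
\PP(\delta_d\ge\delta)\lesssim
\frac{K^\eps}{\delta^2\Lambda^4n^2}\avv{H^{-2}}\lesssim K^{-3+\eps}V^{-4}.
\]

{\bf Case 2, $n>M^4$.} We reveal the coordinates of $\alpha$ one at a time. Put
$w_j=A_j^2\delta_j/\delta_{j-1}\le M^2$, with $w_j=0$ if $\delta_{j-1}=0$, and
\[
Y_j=w_j^2\,1_{\{w_j>4,\ \delta_{j-1}\ge\delta\}}.
\]
In the notation \eqref{centre}, we have $A_j^2m_j\le2$ and, when
$\delta_{j-1}>0$,
\[
w_j-A_j^2m_j=\frac{A_j^2}{\delta_{j-1}}
\big\langle1_{F_{j-1}}(t)\varphi_j(\alpha_jt)\big\rangle.
\]
Lemma~\ref{op}, applied to the adjoint operator, therefore gives
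\[
\E(Y_j\mid\alpha_1,\dots,\alpha_{j-1})\lesssim\frac{A_j^2}{T\delta}\le\frac{M^4}n.
\]
Hence $\E\prod_{j\in J}Y_j\lesssim(M^4/n)^3$ for every fixed set $J$ of at
least three indices.

Suppose that $\delta_d\ge\delta$, and let $J=\{j:w_j>4\}$. Then
$\prod_{j=1}^dw_j\ge\Lambda^4\delta\ge V^4$. This forces $|J|\ge3$, since
otherwise the product is at most $4^dM^4<V^4$. Also
$\prod_{j\in J}Y_j\gtrsim(\Lambda^4\delta)^2$. Summing Markov's inequality over
the possible $J$, we obtain
\[
\PP(\delta_d\ge\delta)\lesssim\frac1{\Lambda^8\delta^2}
\Big(\frac{M^4}{K\delta}\Big)^3
=\frac{M^{12}}{K^3V^5\Lambda^3}\le K^{-3}V^{-4}.
\]
This proves \eqref{goal}.
\end{proof}

Now fix $\frac d2+3\le\theta<d-2$. Let $N$ be large and dyadic, and put
$T_0=N^{d-2-\theta}$.

The measure $d\nu=e^{-\pi u/N^2}dP_\alpha(u)$ on $[0,\infty)$ is a positive
measure minus a measure of density $O(N^{d-2})$. Its Fourier transform at $t/2$
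is $\Psi_\alpha(z)$, where $z=N^{-2}+it$. For $0<X\le N^2$, Selberg's
construction \cite{V} gives continuous integrable functions
$s_-\le1_{[0,X]}\le s_+$ with
\[
\|s_\pm-1_{[0,X]}\|_1\lesssim1/T_0,\qquad
\operatorname{supp}\hat s_\pm\subset[-T_0/2,T_0/2].
\]
In particular $|\hat s_\pm(t/2)|\lesssim1/|z|$. We integrate $s_\pm$ against
$\nu$, remove the weight $e^{-\pi u/N^2}$ by partial integration, and apply
Lemma~\ref{psi}. This gives
\begin{align*}
\sup_{X\le N^2}|P_\alpha(X)|
&\lesssim\frac{N^{d-2}}{T_0}+\int_0^{T_0}\Big|\frac{\Psi_\alpha(z)}z\Big|dt\\
&\lesssim N^\theta+N^{d/2}\sum_{T\le T_0}S'_\alpha(N,T)
+N^{d/2}\sum_{T\le N}S'_{\alpha^*}(N/T,T).
\end{align*}

Each of the $O(\log N)$ terms has $M\le N$ and $N\le K\le N^{d-\theta}$.
Proposition~\ref{tail2} applies with $V=N^{\theta-d/2}$, and
\[
K^{-3}V^{-4}\le K^{-c},\qquad c=3+\frac{4\theta-2d}{d-\theta}=d-D(\theta).
\]
By Lemma~\ref{cover}, all the averages $S'$ above are
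$O_\alpha(N^{\theta-d/2+\eps})$, unless $\alpha$ or $\alpha^*$ lies in a set of
dimension at most $D(\theta)$. Therefore
\begin{equation}\label{upf}
\dim_H\{f>\theta\}\le D(\theta),\qquad \tfrac d2+3\le\theta<d-2.
\end{equation}

\section{Lower bounds and completion of the proofs}\label{lower}

We place a set of well approximable vectors inside $\{\mu\ge\theta\}$. This
device goes back to Jarn\'ik, and is used for large values of products of Weyl
sums in \cite[Section 6]{MYZ}. We apply it both to $\alpha$ and to $\alpha^*$.

\begin{lemma}[Jarn\'ik \cite{J31b}]\label{jarnik}
Let $\tau>\frac d{d-1}$, and let $W_\tau$ be the set of $\xi\in[1,2]^{d-1}$ such
that $\max_j\|q\xi_j\|<q^{1-\tau}$ for infinitely many integers $q\ge1$. Then
$\mathcal H^{d/\tau}(W_\tau)=\infty$.
\end{lemma}

\begin{prop}\label{low}
If $\frac{d-1}2<\theta<d-2$, then $\mathcal H^{D(\theta)}(\{\mu\ge\theta\})>0$.
\end{prop}

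\begin{proof}
Put $\tau=\min(\theta,d-\theta)/(d-2-\theta)$. Then $1+d/\tau=D(\theta)<d$, so
$\tau>\frac d{d-1}$. By Lemma~\ref{jarnik} and Frostman's lemma \cite{Mat},
$W_\tau$ carries a nonzero measure that gives mass at most $r^{d/\tau}$ to
every ball of radius $r$. Taking its product with Lebesgue measure, we see that
\[
\mathcal W=\{\lambda(1,\xi):\lambda\in[1,2],\ \xi\in W_\tau\}
\]
has positive $\mathcal H^{D(\theta)}$ measure. So does its image under
$\beta\mapsto\beta^*$.

Fix $\beta=\lambda(1,\xi)\in\mathcal W$, and let $q\to\infty$ through the
denominators in Lemma~\ref{jarnik}. Put $s=2q/\lambda$ and $M=q^{(\tau-1)/2}$.
Then $\beta_js\in2\Z+O(M^{-2})$ for all $j$. We claim that
\begin{equation}\label{peak}
|\Theta_\beta(w)|\sim M^d\quad\text{if}\quad
\operatorname{Re}w\sim M^{-2},\quad \operatorname{Im}w=\pm s+O(M^{-2}).
\end{equation}
Indeed, $\beta_jw$ is congruent modulo $2i\Z$ to a number $w_j$ with
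$|w_j|\sim\operatorname{Re}w_j\sim M^{-2}$, and
$\vartheta(w_j)=w_j^{-1/2}\vartheta(1/w_j)=w_j^{-1/2}(1+o(1))$.

On the other hand, for any $\alpha$ and any $\theta'>\mu(\alpha)$,
Cauchy--Schwarz on dyadic ranges in \eqref{laplace} gives
\begin{equation}\label{test}
|\Psi_\alpha(z)|\lesssim_\alpha|z|N^{2+\theta'},\qquad z=N^{-2}+it,\quad N\ge1.
\end{equation}

{\bf Case 1, $\theta\ge d/2$.} Take $\alpha=\beta$, $N=M$ and $t=s$. By
\eqref{peak} and \eqref{test}, $N^d\lesssim qN^{2+\theta'}$. Here
$q=N^{2/(\tau-1)}=N^{d-2-\theta}$, so $\theta'\ge\theta$.

{\bf Case 2, $\theta<d/2$.} Take $\alpha=\beta^*$, $N=sM$ and $t=1/s$. By
\eqref{invert}, we may apply \eqref{peak} to $w=1/z$. The last expression in
\eqref{laplace} then gives $|\Psi_\alpha(z)|\sim q^{d/2}M^d$, and \eqref{test}
becomes
\[
q^{d/2-1}M^{d-2}\lesssim(qM)^{\theta'}.
\]
Since $M=q^{(\tau-1)/2}$, we obtain $\theta'\ge(d-2)\tau/(\tau+1)=\theta$.

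In both cases $\mu(\alpha)\ge\theta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{point}]
The function $D$ is continuous and strictly decreasing on
$(\frac{d-1}2,d-2)$. Applying \eqref{upmu} at exponents increasing to $\theta$
gives $\dim_H\{\mu\ge\theta\}\le D(\theta)$. Applying it at exponents
decreasing to $\theta$ shows that $\{\mu>\theta\}$ is a countable union of sets
of dimension less than $D(\theta)$, so it is $\mathcal H^{D(\theta)}$-null. By
Proposition~\ref{low}, $\{\mu=\theta\}$ has positive $\mathcal H^{D(\theta)}$
measure. This proves Theorem~\ref{main}.

Since $f\ge\mu$, Proposition~\ref{low} also gives
$\mathcal H^{D(\theta)}(\{f\ge\theta\})>0$. For $\theta>\frac d2+3$ we repeat
the argument with \eqref{upf} in place of \eqref{upmu}. This proves
Theorem~\ref{point}.
\end{proof}

\end{document}
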